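# Sharp Error Rates and Minimax Sample Complexity for Learning Markov Forest Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the recovery of the edge set of a forest-structured discrete graphical model from i.i.d. samples. Tan, Anandkumar and Willsky bounded the error exponent of the thresholded Chow–Liu algorithm within a model-dependent factor. We find the error probability itself, up to a factor $1+o(1)$, for every threshold sequence that makes the algorithm consistent. We also confirm their conjecture that its rate cannot be improved. For growing models we determine the minimax sample complexity, including the leading constant. The thresholded Chow–Liu algorithm attains this constant when all correlations are moderate, but can otherwise need 37% more samples. A modification that favors the roots of strongly correlated subtrees attains the constant in all cases, without knowing the number or the strength of the edges.

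## 1. Introduction

The algorithm of Chow and Liu (1968) fits a tree to data by computing a maximum-weight spanning tree of the empirical mutual informations. If the true graph is disconnected, some edges of this tree must be removed. Tan, Anandkumar and Willsky (2011), cited below as TAW, proposed removing those whose weight is below a threshold $\varepsilon_n$, and called the procedure CLThres.

Their main result (TAW, Theorem 3) concerns the event $\mathcal A_n$ that CLThres errs on $n$ samples from a fixed disconnected forest $P$. If $\varepsilon_n\to0$ and $n\varepsilon_n/\log n\to\infty$, then for some $C_P\in(1,\infty)$,
$$-C_P\le\liminf_{n\to\infty}\frac{\log P^n(\mathcal A_n)}{n\varepsilon_n}\le\limsup_{n\to\infty}\frac{\log P^n(\mathcal A_n)}{n\varepsilon_n}\le-1.\tag{1}$$
They conjectured that this rate cannot be improved without knowing the strength of the weakest edge. When the number $d$ of nodes grows, they showed that $O((\log d)^{1+\zeta})$ samples suffice for any $\zeta>0$, and that $\Omega(\log d)$ are necessary.

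### 1.1 Main Contributions

Firstly, we replace (1) by an asymptotic formula for $P^n(\mathcal A_n)$. It holds whenever $\varepsilon_n\to0$ and $n\varepsilon_n\to\infty$, which is the whole range of consistency, and it allows $d$ to grow (Theorem 1). We also prove a precise form of the conjecture (Theorem 2).

Secondly, we find the minimax sample complexity for forests with at most $k$ edges, each having mutual information at least $I_0$ and maximal correlation at most $\rho$. For a fixed error probability, $d\to\infty$ and $I_0\to0$, it is
$$\frac{1+o(1)}{I_0}\max\left\{\big(\sqrt{2\log d}+\sqrt{\log k}\big)^2,\ \frac{3+2\sqrt2}{2}\cdot\frac{\log k}{1-\rho}\right\}.\tag{2}$$
Theorems 4 and 6 also give the exact dependence on the error probability.

Thirdly, we show that the sample complexity of CLThres is (2) with $(3+2\sqrt2)/2\approx2.91$ replaced by $4$. Thus CLThres is not always minimax optimal, and neither is the Chow–Liu algorithm on trees. We give an algorithm, CLRoot, that attains (2).

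### 1.2 Related Work

For a fixed tree, Tan, Anandkumar, Tong and Willsky (2011) found the error exponent of Chow–Liu. Tandon, Tan and Zhu (2020) obtained exact asymptotics for homogeneous zero-field Ising trees. Neither paper treats the deletion of edges.

In high dimensions the closest result is that of Bresler and Karzand (2020). For zero-field Ising trees with small $I_0$, they show that the sample complexity has order $\log d/((1-\rho)I_0)$ and that Chow–Liu attains this order. Their bounds are uniform in $\rho$ but leave the constant open. We fix $\rho$ and find the constant, for forests on any finite alphabet. Nikolakakis, Kalogerias and Sarwate (2019) give order-wise bounds for general alphabets and noisy samples. Bhattacharyya et al. (2021) and Daskalakis and Pan (2021) learn the distribution rather than the graph.

Several of our ingredients have precedents. The first term in (2) has the form of the exact support recovery boundary in Gaussian and chi-square sequence models (Butucea et al., 2018; Gao and Stoev, 2020; Gao, 2019). Lemma 11 belongs to the classical theory of multinomial likelihood ratios (Hoeffding, 1965; Kallenberg, 1985; Harremoës, 2014), and we prove the version we need. Strong and weak edges are treated separately by Bresler and Karzand (2020) and by Boix-Adserà, Bresler and Koehler (2021). Our lower bound for arbitrary estimators follows the hypothesis-testing converse of Polyanskiy, Poor and Verdú (2010). In the different model of planted spanning trees, Chen, Dhara and Lonkar (2026) improve partial recovery by perturbing maximum likelihood.

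### 1.3 Organization of Paper

Section 2 defines the model and Section 3 the algorithms. Section 4 treats fixed models and Section 5 growing ones. Section 6 lists what remains open. The proofs are in the appendices.

## 2. Preliminaries and Problem Formulation

The variables $X_1,\dots,X_d$ take values in $\mathcal X=\{1,\dots,r\}$, where $r\ge2$. Logarithms are natural, and $I(Q)$ is the mutual information of a distribution $Q$ on $\mathcal X^2$. A distribution $P$ is *forest-structured with edge set $E_P$* if $E_P$ is acyclic, $I(P_e)>0$ for all $e\in E_P$, and
$$P(\mathbf x)=\prod_iP_i(x_i)\prod_{(i,j)\in E_P}\frac{P_{ij}(x_i,x_j)}{P_i(x_i)P_j(x_j)}.$$
Write $I_{\min}=\min_{e\in E_P}I(P_e)$, with $\min\emptyset=\infty$. The forest is *proper* if it is disconnected. Two nodes in different components form a *cross pair*, and $N_P$ is the number of cross pairs. Any other pair is joined by a unique path in $E_P$, called its *path*.

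The *maximal correlation* of a pair $(i,j)$ is the largest correlation between a function of $X_i$ and a function of $X_j$. Fix $\kappa\in(0,1/r]$ and $\rho\in(0,1)$. Let $\mathcal M$ be the class of forest-structured distributions in which every $P_i(x)\ge\kappa$ and every edge has maximal correlation at most $\rho$. Let $\mathcal M(d,k,I_0)$ consist of its members with $d$ nodes, at most $k$ edges and $I_{\min}\ge I_0$.

TAW assume that all entries of the pairwise marginals are at least $\kappa$. Then $P_{ij}\ge\kappa P_iP_j$, so $P\in\mathcal M$ with $\rho=1-\kappa$. Our setting therefore contains theirs. Throughout, constants may depend on $r,\kappa,\rho$.

### 2.1 Problem Statement

An estimator receives $n$ independent samples from $P\in\mathcal M$ and *errs* if its output is not $E_P$. We want the error probability of CLThres, and the smallest $n$ for which some estimator errs with probability at most $\delta$ throughout $\mathcal M(d,k,I_0)$.

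## 3. The Forest Learning Algorithms

Let $\widehat P_f$ be the empirical distribution, or *type*, of the pair $f$, and put $w_f=\sqrt{2I(\widehat P_f)}$.

**CLThres** with threshold $\varepsilon$ computes a maximum-weight spanning tree for the weights $I(\widehat P_f)$ and keeps the edges of weight at least $\varepsilon$. Put $\tau=\sqrt{2\varepsilon}$. The output is $E_P$ if the following hold:

- **(R1)** $w_f<\tau$ for every cross pair $f$;
- **(R2)** $w_e>\tau$ for every $e\in E_P$;
- **(R3)** $w_f<w_e$ whenever $e\ne f$ lies on the path of $f$.

Indeed, each true edge is then the unique heaviest pair across some cut, so it belongs to the tree. The other tree edges are cross pairs and are deleted.

Conversely, CLThres errs if (R1) fails, since the offending nodes are then connected in the output. It also errs if $w_f>w_e$ for some $e$ on the path of $f$, since no maximum-weight spanning tree then contains $E_P$.

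**CLRoot** takes parameters $\delta,\gamma\in(0,1)$. Put $L=\log(d^2/\delta)$ and $\zeta=L/n$.

1. Run CLThres with threshold $\zeta^{1/4}$ on the first $n_0=\lceil n\sqrt\zeta\rceil$ samples, obtaining a forest $S$. Call its components *clusters*, and root each at its smallest node. Let $\hat\rho$ be the largest maximal correlation of the types of these samples on the edges of $S$, or $0$ if $S$ is empty.

2. Compute the weights from the remaining $n_1=n-n_0$ samples. Give each pair of clusters $(U,V)$ the largest weight in $U\times V$, and run CLThres on the clusters with threshold $(1+\gamma/2)L/n_1$. Call the resulting edges *links*. If there are none, output $S$.

3. Let $\hat k$ be $|S|$ plus the number of links, and set
$$\beta=\sqrt{\frac{1-\hat\rho}{n_1}}\left(\sqrt{\log(\hat k^2/\delta)}-\sqrt{\log(\hat k/\delta)}\right).$$

4. For a link $(U,V)$ and distinct $e,f\in U\times V$, say that $e$ *beats* $f$ if $w_e-w_f$ exceeds
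   - $\beta$, when $f$ arises from $e$ by replacing one endpoint with its parent;
   - $-\beta$, when $f$ arises from $e$ by replacing one endpoint with a child;
   - $0$, in all other cases.

5. Output $S$ together with, for each link, the pair that beats all others. If there is no such pair, choose one arbitrarily.

Two pairs cannot beat each other, so one elimination pass finds the winner. Hence CLRoot runs in time $O((n+\log d)d^2)$, like CLThres. It does not use $k$, $I_0$, $\rho$ or $\kappa$.

## 4. Error Rates for Fixed Model Size

### 4.1 The Exact Error Probability

Put $\nu=(r-1)^2$, and consider thresholds with
$$\varepsilon_n\to0,\qquad n\varepsilon_n\to\infty.\tag{3}$$

**Theorem 1 (Exact Error Probability).** *Assume (3). For every fixed proper forest $P\in\mathcal M$, CLThres satisfies*
$$P^n(\mathcal A_n)=(1+o(1))\,\frac{N_P}{\Gamma(\nu/2)}\,(n\varepsilon_n)^{\nu/2-1}e^{-n\varepsilon_n}.\tag{4}$$
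*There is a constant $B_0$ such that (4) holds uniformly over all proper forests in $\mathcal M$ with $I_{\min}\ge B_0\varepsilon_n$ and $B_0\log d\le n\varepsilon_n$. Condition (3) is necessary and sufficient for CLThres to be consistent at every fixed $P\in\mathcal M$.*

For the converse, fix a cross pair $(i,j)$ of $P$. A *one-edge extension* of $P$ is a distribution $Q=P\cdot Q_{ij}/(P_iP_j)$, where $Q_{ij}$ has marginals $P_i,P_j$ and $I(Q_{ij})>0$.

**Theorem 2 (Optimality of the Rate).** *Fix a proper forest $P\in\mathcal M$.*

*(a) An estimator that is consistent at every one-edge extension of $P$ in $\mathcal M$ has error probability $e^{-o(n)}$ at $P$.*

*(b) Assume (3) and let $\gamma\in(0,1)$. Suppose an estimator has error probability at most $e^{-(1-o(1))n\varepsilon_n}$ at $P$. Then it errs with probability $1-o(1)$ at every one-edge extension with $I(Q_{ij})\le(1-\gamma)\varepsilon_n$. On the other hand, CLThres errs with probability $o(1)$ throughout $\mathcal M(d,d-1,(1+\gamma)\varepsilon_n)$.*

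### 4.2 Interpretation of Results

By (4), the limit in (1) exists and equals $-1$, and the factor $\log n$ in its hypothesis is unnecessary. The leading term depends on $P$ only through the sizes of its components.

Theorem 2(a) says that no consistent estimator has exponentially small error at a proper forest. Theorem 1 shows that CLThres achieves every subexponential rate. By Theorem 2(b), an estimator whose exponent exceeds that of CLThres by a fixed factor must miss edges that CLThres finds.

### 4.3 Proof Idea

The dominant error is that one cross pair exceeds the threshold. We compute its probability by conditioning on the marginal types and comparing a lattice sum with a gamma integral. Two cross pairs exceed the threshold together with exponentially smaller probability, because $\rho<1$. The union bound is therefore asymptotically exact.

## 5. High-Dimensional Structure Learning

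### 5.1 Structure Scaling Law

We begin with a finite-sample bound. Its three terms account for false edges, missed edges and misplaced edges.

**Proposition 3 (Finite-Sample Bound).** *For every $\eta>0$ there are $K,I_1>0$ such that, for all $n$, all $0<\varepsilon\le I_0\le I_1$ and all $P\in\mathcal M(d,k,I_0)$,*
$$P^n(\mathcal A_n)\le Ke^{\eta nI_0}\left(d^2e^{-n\varepsilon}+k\,e^{-n(\sqrt{I_0}-\sqrt\varepsilon)^2}+k^2e^{-n(1-\rho)I_0/2}\right).$$

Put $L=\log(d^2/\delta)$, $L_1=\log(k/\delta)$ and $L_2=\log(k^2/\delta)$. Define $\Psi_0=(\sqrt L+\sqrt{L_1})^2$ and
$$\Psi^*=\max\left\{\Psi_0,\ \frac{(\sqrt{L_1}+\sqrt{L_2})^2}{2(1-\rho)}\right\},\qquad\Psi^{\rm CL}=\max\left\{\Psi_0,\ \frac{2L_2}{1-\rho}\right\}.$$
Given $\gamma\in(0,1)$ and a constant $K$, we consider parameters with
$$2\le k\le d-1,\qquad0<\delta\le1-\gamma,\qquad K\le L\le n/K.\tag{5}$$
This covers fixed $d$ with $\delta\to0$, as well as $d$ exponentially large in $n$.

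**Theorem 4 (Structure Scaling Law).** *For every $\gamma\in(0,1)$ there is a $K$ such that, under (5), the following hold throughout $\mathcal M(d,k,I_0)$.*

*(a) If $nI_0\ge(1+\gamma)\Psi^{\rm CL}$, then CLThres with $\varepsilon=(1+\gamma/2)L/n$ errs with probability at most $\delta$.*

*(b) If $nI_0\ge(1+\gamma)\Psi^*$, then CLRoot errs with probability at most $\delta$.*

In particular, $O(\log d)$ samples suffice under the assumptions of TAW, Theorem 5.

### 5.2 Extremal Forest Structures

If the components have sizes $d_1,d_2,\dots$, then $N_P=\binom d2-\sum_c\binom{d_c}2$. Theorem 1 and the convexity of $x\mapsto\binom x2$ give the following refinement of TAW, Corollary 6.

**Corollary 5 (Extremal Forests).** *In the range of Theorem 1, the error probability on $d$ nodes is asymptotically largest for the empty graph. Among proper forests with $k$ edges, it is largest when the component sizes differ by at most one, and smallest when one component contains all the edges.*

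At this precision the error is not monotone in $k$. For example, four disjoint edges leave more cross pairs than a path with three edges.

### 5.3 Lower Bounds on Sample Complexity

Both parts of Theorem 4 are sharp.

**Theorem 6 (Lower Bounds).** *For every $\gamma\in(0,1)$ there is a $K$ such that, under (5), the following hold.*

*(a) If $nI_0\le(1-\gamma)\Psi^*$, then every estimator errs with probability greater than $\delta$ at some $P\in\mathcal M(d,k,I_0)$.*

*(b) If $nI_0\le(1-\gamma)\Psi^{\rm CL}$, then for every threshold, CLThres errs with probability greater than $\delta$ at some $P\in\mathcal M(d,k,I_0)$.*

**Corollary 7 (Trees).** *Let $k=d-1$ and $\rho\ge1/2$. Theorems 4 and 6 remain true when the class is restricted to connected trees. The statements about CLThres then also hold for the Chow–Liu algorithm.*

For fixed $d$ and $\delta\to0$ we have $\Psi^{\rm CL}\sim\Psi^*$, so CLThres is optimal. For fixed $\delta$ and $k=d-1\to\infty$, it is optimal exactly when $\rho\le8\sqrt2-11\approx0.314$. When $\rho\ge1/2$ it needs $8/(3+2\sqrt2)\approx1.37$ times the minimax number of samples. For $r=2$ the lower bounds use only zero-field Ising models, so the same constants apply to that subclass.

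### 5.4 Proof Idea

The term $\Psi_0$ is the cost of separating $k$ true edges from about $d^2$ independent pairs. The other term arises when an endpoint of a weak edge can be mistaken for a strongly correlated neighbor.

Once the strong edges are rooted, there may be of order $k^2$ such mistakes that move an endpoint away from the root. At most $2k$ move it towards the root. Chow–Liu puts the decision boundary halfway between the two candidates. CLRoot shifts it by $\beta$, which balances the two kinds of mistake. A star shows that no estimator does better.

## 6. Conclusion

We have found the exact error asymptotics of CLThres and the leading constant of the minimax sample complexity for forests. We do not determine the constant when $n/\log(d/\delta)$ stays bounded, or when $r$, $1/\kappa$ or $1/(1-\rho)$ grows. For graphs known to be connected and $\rho<1/2$, Theorem 4 applies, but we do not have a matching lower bound.

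## Appendix A. Local Estimates

For a distribution $Q$ on $\mathcal X^2$ with marginals $Q_1,Q_2$, put
$$\theta(Q)=\sqrt{2I(Q)},\qquad\chi(Q)^2=\sum_{x,y}\frac{(Q(x,y)-Q_1(x)Q_2(y))^2}{Q_1(x)Q_2(y)}.$$
Write $\theta_f=\theta(P_f)$, and note that $w_f=\theta(\widehat P_f)$.

**Lemma 8.** *Among distributions whose marginals are at least $\kappa/2$, we have $\theta\asymp\chi$ and $\theta=\chi+O(\chi^2)$. There is a constant $K_0$ such that, for each $\eta>0$ and all sufficiently small $\sigma$,*
$$\|Q'-Q\|_\infty\le\sigma\quad\Longrightarrow\quad|\theta(Q')-\theta(Q)|\le K_0\sigma+\eta\,\theta(Q).$$

*Proof.* Let $g=Q/(Q_1Q_2)-1$. This function is bounded and is $O(\chi)$. We have $I(Q)=\mathbb E_{Q_1Q_2}[(1+g)\log(1+g)-g]$. The integrand is $\asymp g^2$ and equals $g^2/2+O(|g|^3)$, which gives the first claims.

The function $\chi$ is Lipschitz, being the norm of a smooth map. Hence $|\theta(Q')-\theta(Q)|=O(\sigma+\theta(Q)^2)$. This suffices when $\theta(Q)$ is at most a small multiple of $\eta$. Otherwise the uniform continuity of $\theta$ gives the bound. ∎

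For each node $u$, choose $\phi_u:\mathcal X\to\mathbb R^{r-1}$ whose coordinates form an orthonormal basis of the centered functions in $L^2(P_u)$. These functions are uniformly bounded. Put
$$C_{uv}=\mathbb E[\phi_u(X_u)\phi_v(X_v)^{\mathsf T}],$$
and let $\widehat C_{uv}$ be the corresponding sample average. The operator norm of $C_{uv}$ is the maximal correlation. Its Frobenius norm, written $\|C_{uv}\|$, is $\chi(P_{uv})$.

Since $\mathbb E[\phi_v\mid X_u]=C_{vu}\phi_u$, these matrices multiply along paths. If $e=(i,j)$ lies on the path of $f=(u,v)$, with $u$ on the side of $i$, then $C_f=C_{ui}C_eC_{jv}$. In particular,
$$\theta_f=O(\varrho\,\theta_e)\tag{6}$$
whenever $\varrho$ bounds the product of the maximal correlations of the other edges on the path.

Let $G_\sigma$ be the event that $\|\widehat P_f-P_f\|_\infty\le\sigma$ for all pairs $f$. By Hoeffding's inequality,
$$P^n(G_\sigma^c)\le r^2d^2e^{-2n\sigma^2}.\tag{7}$$

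**Lemma 9 (Strong Edges).** *There is a constant $B\ge1$ such that the following holds on $G_\sigma$ for all small $\sigma$. If $e\in E_P$ and $\theta_e>B\sigma$, then $w_e>2\sigma$. Moreover $w_e>w_f+2\sigma$ whenever $f$ is a cross pair, or $f\ne e$ has $e$ on its path.*

*Proof.* We first prove a strong data processing inequality (compare Ahlswede and Gács, 1976). Let $(i,j)$ and $(j,l)$ be adjacent edges. Fix $x_i$, and put $g=P_{j|i}(\cdot\mid x_i)/P_j\in[0,1/\kappa]$ and $\bar g=\mathbb E[g(X_j)\mid X_l]$. The function $t\log t$ is $\kappa$-strongly convex on $[0,1/\kappa]$, so
$$\mathbb E[g\log g]-\mathbb E[\bar g\log\bar g]\ge\tfrac\kappa2\mathbb E(g-\bar g)^2\ge\tfrac\kappa2(1-\rho^2)\operatorname{Var}g\ge\tfrac\kappa2(1-\rho^2)\,\mathbb E[g\log g].$$
Averaging over $x_i$ gives $I(P_{il})\le(1-\frac\kappa2(1-\rho^2))I(P_{ij})$. By data processing, $\theta_f\le(1-c_0)\theta_e$ for all the pairs $f$ in the statement, with a constant $c_0\in(0,1)$.

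By Lemma 8 with $\eta=c_0/4$, both $w_e$ and $w_e-w_f$ are at least $c_0\theta_e/2-2K_0\sigma$. Take $B=4(K_0+1)/c_0$. ∎

Call an edge *strong* at scale $\sigma$ if $\theta_e>B\sigma$, and *weak* otherwise. Write $\mathbb P_\sigma(F)=P^n(F\cap G_\sigma)$.

**Lemma 10 (Weak Pairs).** *For every $\eta>0$ there is a $K$ such that the following hold for all small $\sigma$, all $n$ and all $P\in\mathcal M$, with $\Lambda=Ke^{\eta n\sigma^2}$.*

*(a) If $\theta_f\le B\sigma$ and $x\ge0$, then $\mathbb P_\sigma(|w_f-\theta_f|\ge x)\le\Lambda e^{-nx^2/2}$.*

*(b) Let $e$ be a weak edge on the path of $f\ne e$. Let $\varrho\in[0,\rho]$ bound the product of the maximal correlations of the other edges on this path, and put $s=\sqrt{2(1-\varrho)}$. If $|b|\le s^2\theta_e/2$, then*
$$\mathbb P_\sigma(w_f-w_e\ge b)\le\Lambda\exp\left(-\frac n2\Big(\frac{s\theta_e}2+\frac bs\Big)^2\right).$$

*(c) For distinct cross pairs $f,f'$, we have $\mathbb P_\sigma(w_f\ge\sigma,\ w_{f'}\ge\sigma)\le\Lambda e^{-n\sigma^2/(1+\rho)}$.*

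*Proof.* Fix a small $\xi>0$ and a finite $\xi$-net $\mathcal N$ of the unit sphere of $(r-1)\times(r-1)$ matrices. Let $\sigma\le\xi$. The implied constants below do not depend on $\xi$.

Suppose that $f=(u,v)$ has $\theta_f\le B\sigma$, and work on $G_\sigma$. The sample means $\bar\phi_u,\bar\phi_v$ and the matrix $\widehat C_f$ are $O(\sigma)$. Parseval's identity gives $\chi(\widehat P_f)=(1+O(\sigma))\|\widehat C_f-\bar\phi_u\bar\phi_v^{\mathsf T}\|$. By Lemma 8,
$$\theta_f=\|C_f\|+O(\sigma^2),\qquad w_f=\|\widehat C_f\|+O(\sigma^2)=\max_{A\in\mathcal N}\langle A,\widehat C_f\rangle+O(\xi\sigma).\tag{8}$$

We use Bernstein's inequality in the following form. Let $Y=O(1)$ have variance at most $(1+O(\sigma))t^2$, where $t\asymp1$, and let $0\le x=O(\sigma)$. Then its sample mean satisfies
$$\Pr\big(\bar Y-\mathbb EY\ge tx-O(\xi\sigma)\big)\le\exp\big(-nx^2/2+O(\xi)n\sigma^2\big).\tag{9}$$
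Each part follows from (9) and a union bound over $\mathcal N$ or $\mathcal N^2$, with $\xi$ small in terms of $\eta$.

(a) The event is empty unless $x=O(\sigma)$. By (8), it implies $\langle A,\widehat C_f-C_f\rangle\ge x-O(\xi\sigma)$ for some $A\in\mathcal N$. Since $P_f\le(1+O(\sigma))P_uP_v$, the variable $Y=\phi_u^{\mathsf T}A\phi_v$ satisfies the hypothesis of (9) with $t=1$.

(b) Write $e=(i,j)$, $f=(u,v)$ and $A=C_e/\|C_e\|$. For $A'\in\mathcal N$, put
$$Y=\phi_u^{\mathsf T}A'\phi_v-\phi_i^{\mathsf T}A\phi_j,\qquad t^2=2-2\langle A',C_{ui}AC_{jv}\rangle\in[s^2,4].$$
Then $\mathbb EY=-\|C_e\|t^2/2$. The law of $(X_u,X_i,X_j,X_v)$ has density $P_{ij}/(P_iP_j)=1+O(\sigma)$ with respect to $P_{ui}\times P_{jv}$. Under that product law, $Y$ has second moment $t^2$. Hence $\operatorname{Var}Y\le(1+O(\sigma))t^2$.

By (8), the event implies $\bar Y-\mathbb EY\ge b+\theta_et^2/2-O(\xi\sigma)$ for some $A'$. Put $x=s\theta_e/2+b/s$, which lies in $[0,s\theta_e]$. Then
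$$b+\frac{\theta_et^2}2=sx+\frac{\theta_e(t-s)(t+s)}2\ge sx+(t-s)s\theta_e\ge tx,$$
and (9) applies.

(c) Write $f=(i,j)$ and $f'=(u,v)$. For $A,A'\in\mathcal N$, put $Y=\phi_i^{\mathsf T}A\phi_j+\phi_u^{\mathsf T}A'\phi_v$. Each summand is centered with variance one.

Their covariance vanishes if some component contains exactly one of $i,j,u,v$, counted with multiplicity. Otherwise we may assume that $u$ is in the component of $i$ and $v$ in that of $j$. The covariance is then $\langle A',C_{ui}AC_{jv}\rangle\le\rho$, because $f\ne f'$. The event implies $\bar Y\ge2\sigma-O(\xi\sigma)$ for some $A,A'$. Apply (9) with $t^2=2+2\rho$ and $x=2\sigma/t$. ∎

## Appendix B. Proof of Theorem 1

Let
$$q(t)=\frac1{\Gamma(\nu/2)}\int_{\max(t,0)}^\infty s^{\nu/2-1}e^{-s}\,ds.$$
Then $q(t)\sim t^{\nu/2-1}e^{-t}/\Gamma(\nu/2)$ as $t\to\infty$, and $q(t+o(1))\sim q(t)$ uniformly in $t$.

**Lemma 11.** *If $0\le\varepsilon_n\to0$, then uniformly over $P\in\mathcal M$ and cross pairs $f$,*
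$$P^n\big(I(\widehat P_f)\ge\varepsilon_n\big)=(1+o(1))\,q(n\varepsilon_n).$$

*Proof.* The marginal types $p,p'$ have all entries at least $\kappa/2$, except with probability $e^{-\Omega(n)}=o(q(n\varepsilon_n))$. Condition on such $p,p'$. All estimates below are uniform in them.

A joint type $Q$ with these marginals has conditional probability
$$\frac{\prod_x(np_x)!\,\prod_y(np'_y)!}{n!\,\prod_{x,y}(nQ_{xy})!}.$$
By Stirling's formula this is at most $n^{O(1)}e^{-nI(Q)}$. Put $\eta_n=\sqrt{\varepsilon_n}+n^{-1/2}$. The types with $I(Q)>\eta_n$ contribute at most $n^{O(1)}e^{-n\eta_n}=o(q(n\varepsilon_n))$.

On the region $I(Q)\le2\eta_n$, we have $Q_{xy}=(1+o(1))p_xp'_y$ by Pinsker's inequality. There, Stirling's formula gives conditional probability $(1+o(1))c_ne^{-nI(Q)}$, with $c_n$ independent of $Q$.

The types in this region are the points of a translated lattice in the $\nu$-dimensional affine space of matrices with marginals $p,p'$. The lattice cells have diameter $O(1/n)$. The gradient of $I$ along this space is $o(1)$ on the region, so $nI$ varies by $o(1)$ on each cell. The sum of $e^{-nI}$ over $t\le nI\le n\eta_n$ is therefore bounded above and below by integrals of $e^{-nI}$ over such sets with endpoints shifted by $o(1)$, up to the cell volume and factors $1+o(1)$.

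Use polar coordinates $Q=pp'^{\mathsf T}+u\omega$, with $\sum_{x,y}\omega_{xy}^2/(p_xp'_y)=1$. On the region, $I=(1+o(1))u^2/2$ and $\partial_uI=(1+o(1))u$. Substituting $s=nI$ on each ray gives
$$u^{\nu-1}\,du=(1+o(1))\,n^{-1}(2s/n)^{\nu/2-1}\,ds.$$
Hence, for $t=0$ and for $t=n\varepsilon_n$, the conditional probability of $t\le nI\le n\eta_n$ is $(1+o(1))c'_nq(t)$, with the same $c'_n$. The case $t=0$ shows that $c'_n\to1$. ∎

*Proof of Theorem 1.* Take $\sigma=\tau=\sqrt{2\varepsilon_n}$ and $B_0>B^2$. Every edge is then strong, so (R2) and (R3) hold on $G_\sigma$. Thus, on $G_\sigma$, an error occurs exactly when some cross pair has $w_f\ge\sigma$.

By Lemma 10(c), two given cross pairs do so together on $G_\sigma$ with probability $O(e^{-(1+c)n\varepsilon_n})$, for a constant $c\in(0,1)$. The Bonferroni inequalities, (7) and Lemma 11 give
$$\frac{P^n(\mathcal A_n)}{N_P}=(1+o(1))\,q(n\varepsilon_n)+O\big(d^2e^{-(1+c)n\varepsilon_n}\big).$$
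If also $B_0\ge4/c$, the last term is negligible, and (4) follows. A fixed $P$ meets the conditions involving $B_0$ for large $n$.

For a fixed tree, the same argument bounds the error by $P^n(G_\sigma^c)\to0$. So (3) implies consistency. If $n\varepsilon_n\le t$ along a subsequence, Lemma 11 shows that a proper forest has error at least $q(t)-o(1)$ along it. If $\varepsilon_n\ge a>0$ along a subsequence, an edge with mutual information below $a$ is lost with probability tending to one. ∎

## Appendix C. Proofs of Proposition 3 and Theorem 4(a)

**Lemma 12.** *For every $\eta>0$ there are $\xi,K>0$ such that the following holds whenever $\sigma=\sqrt{2I_0}$ is small, $0<\tau\le\sigma$ and $P\in\mathcal M(d,k,I_0)$. There is an event $H\subseteq G_\sigma$ with*
$$P^n(H^c)\le Ke^{\eta n\sigma^2}\left(d^2e^{-n\tau^2/2}+k\,e^{-n(\sigma-\tau)^2/2}\right)$$
*on which (R1) and (R2) hold, and on which $w_f<w_e$ whenever $e$ is a weak edge and $\theta_f\le\xi\sigma$.*

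*Proof.* Take $\xi=\min(\eta/2,1)$. Let $H$ be the part of $G_\sigma$ on which

- $w_f<\theta_f+\tau$ for every pair with $\theta_f\le\xi\sigma$, and
- $w_e>\tau+\xi\sigma$ for every weak edge.

The stated properties follow, using Lemma 9 for strong edges in (R2). Every edge has $\theta_e\ge\sigma$, and $\max(\sigma-\tau-\xi\sigma,0)^2\ge(\sigma-\tau)^2-2\xi\sigma^2$. The probability bound now follows from (7) and Lemma 10(a) with $\eta/2$. ∎

*Proof of Proposition 3.* It remains to check (R3) on $H$. Lemma 9 handles strong edges $e$. By (6), there is a constant $\ell_0$ such that Lemma 12 handles weak edges on paths longer than $\ell_0$.

At most $k(k+1)/2\le k^2$ pairs lie within components, so at most $\ell_0k^2$ comparisons remain. By Lemma 10(b) with $\varrho=\rho$ and $b=0$, each fails on $G_\sigma$ with probability at most $\Lambda e^{-n(1-\rho)I_0/2}$. Sum these bounds and rescale $\eta$. ∎

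To prove Theorems 4 and 6, it suffices to fix $\gamma$ and treat sequences of parameters with $L\to\infty$ and $L/n\to0$. We do so from now on. The letter $c$ denotes positive constants that may depend on $\gamma$ but not on the parameter $\eta$ of Lemmas 10 and 12. Note that $L_1\le L_2\le\min(L,2L_1)$ and $\Psi^*\asymp\Psi^{\rm CL}\asymp L$.

*Proof of Theorem 4(a).* Decreasing $I_0$ enlarges the class, so assume $nI_0=(1+\gamma)\Psi^{\rm CL}$. Then $I_0\to0$, and
$$n\varepsilon=L+\gamma L/2,\qquad\sqrt{nI_0}-\sqrt{n\varepsilon}\ge\sqrt{L_1}+c\sqrt L,\qquad n(1-\rho)I_0/2\ge L_2+cL.$$
Each of the three terms in Proposition 3 is therefore at most $\delta e^{-cL}$. Since $nI_0=O(L)$, a small $\eta$ makes the error $o(\delta)$. ∎

## Appendix D. Proof of Theorem 2

Let $Q$ be a one-edge extension and put $J=I(Q_{ij})$. Under $Q^n$, the log-likelihood ratio $\log(dQ^n/dP^n)$ has mean $nJ$. Its variance is at most $n\chi(Q_{ij})^2=O(nJ)$, because $t\log^2t\le(t-1)^2$. By Chebyshev's inequality, every estimator $\widehat E$ satisfies, for all $x>0$,
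$$Q^n(\widehat E=E_Q)\le e^{n(J+x)}P^n(\widehat E\ne E_P)+O\Big(\frac J{nx^2}\Big).$$

For (a), fix $Q$ and take $x=J$. The error at $P$ is then at least $(1-o(1))e^{-2nJ}$, and $J$ can be arbitrarily small.

For the first claim in (b), take $x=\gamma\varepsilon_n/2$. The second claim is Proposition 3 with $I_0=(1+\gamma)\varepsilon_n$ and $\eta$ small. ∎

## Appendix E. Proof of Theorem 4(b)

Assume, as we may, that $nI_0=(1+\gamma)\Psi^*$, and put $\sigma=\sqrt{2I_0}$. Then $\sigma\to0$, $n\sigma^2\asymp L$ and $n_1\sim n$. In particular, eventually
$$n_1I_0\ge(1+3\gamma/4)\Psi^*.\tag{10}$$

### The clusters

Apply Appendix A to the first $n_0$ samples at scale $\sigma'=\zeta^{1/4}$. By (7), $G_{\sigma'}$ fails with probability at most $r^2d^2e^{-2L}=o(\delta)$. Suppose it holds. By Lemma 9, every edge that is strong at this scale belongs to the Chow–Liu tree.

Step 1 thresholds $w$ at $\sqrt2\,\zeta^{1/8}$, which is much larger than $\sigma'$. By Lemma 8, a pair that reaches this threshold has $\theta_f>B\sigma'$. It therefore has a path, and all edges of that path are strong. If the pair is not a true edge, it closes a cycle with them and is not in the tree. Hence $S\subseteq E_P$.

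Lemma 8 also shows that every edge of $E_P\setminus S$ has $\theta_e=O(\zeta^{1/8})$. Such an edge has maximal correlation $o(1)$.

Let $\varrho\le\rho$ be the largest true maximal correlation on $S$, or $0$ if $S$ is empty. Maximal correlation is continuous among distributions whose marginals are bounded below, so $\hat\rho=\varrho+o(1)$. We now condition on the first $n_0$ samples, which fixes $S$, its roots and $\hat\rho$. From here on, strong and weak refer to the scale $\sigma$.

### The links

Apply Lemma 12 to the remaining samples, with $n_1\tau^2/2=(1+\gamma/2)L$. By (10), the calculation in Theorem 4(a) gives $P^{n_1}(H^c)=o(\delta)$ for small $\eta$.

Contracting $S$ turns $E_P\setminus S$ into a forest on the clusters. On $H$, conditions (R1) and (R2) hold for this forest with the weights of Step 2.

For (R3), let $U,V$ be nonadjacent clusters in the same component, and let $e\in E_P\setminus S$ lie between them. The path of any $f\in U\times V$ contains $e$ and another edge outside $S$. So $\theta_f=o(\theta_e)$ by (6), and $w_f<w_e$ by Lemma 9 or Lemma 12.

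Thus, on $H$, the links are exactly the pairs of clusters joined by true edges, and $\hat k=k':=|E_P|$. If $E_P=S$, we are done. Otherwise we may analyze Step 4 with $k'$ in place of $\hat k$, so that $\beta$ is not random.

### The winners

Put $s=\sqrt{2(1-\varrho)}$ and $x_j=\sqrt{2\log((k')^j/\delta)/n_1}$ for $j=1,2$. Then $\beta=s(x_2-x_1)/2+o(\sigma)$. By (10), $s\sigma\ge\sqrt{1+3\gamma/4}\,(x_1+x_2)$. Consequently
$$\frac{s\sigma}2+\frac\beta s\ge x_2+c\sigma,\qquad\frac{s\sigma}2-\frac\beta s\ge x_1+c\sigma.\tag{11}$$
In particular $0\le\beta\le s^2\sigma/2\le\sigma$.

Let $e\in E_P\setminus S$ join clusters $U$ and $V$. Every rival $f\in U\times V$ has a path consisting of $e$ and edges of $S$. Each rival determines $e$, so there are at most $(k')^2$ comparisons in all. If $e$ is strong, it beats all its rivals on $G_\sigma$ by Lemma 9. If $e$ is weak, we apply Lemma 10(b), using $\theta_e\ge\sigma$. There are three cases.

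*The rival replaces an endpoint with a child.* Failure means $w_f-w_e\ge\beta$. By (11), this has probability at most $\Lambda\delta(k')^{-2}e^{-cL}$.

*The rival replaces an endpoint with its parent.* There are at most $2k'$ such comparisons. Failure means $w_f-w_e\ge-\beta$, which by (11) has probability at most $\Lambda\delta(k')^{-1}e^{-cL}$.

*The rival has a path of length at least three.* The other edges contribute a factor of at most $\rho^2$, so failure has probability at most $\Lambda e^{-n_1(1-\rho^2)I_0/2}$. Since $L_2\le2L_1$, we have $(\sqrt{L_1}+\sqrt{L_2})^2\ge\frac83L_2$. Therefore
$$\frac{1-\rho^2}2\,\Psi^*\ge\frac43\max\left\{1-\rho^2,\ \frac{1+\rho}2\right\}L_2\ge L_2,$$
where the last step treats $\rho\le1/2$ and $\rho\ge1/2$ separately. By (10), the failure probability is at most $\Lambda\delta k^{-2}e^{-cL}$.

Summing over the comparisons gives $O(\Lambda\delta e^{-cL})$, which is $o(\delta)$ for small $\eta$. ∎

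## Appendix F. Proofs of Theorem 6 and Corollary 7

Increasing $I_0$ shrinks the class. In each argument we may thus assume that $nI_0$ equals $1-\gamma$ times the dominant term of the maximum. Then $I_0\to0$ and $nI_0\to\infty$. If the second term dominates, then $L_1\to\infty$.

Put $h(x,y)=r\mathbf 1\{x=y\}-1$, and consider the channels
$$W_\alpha(y\mid x)=\frac{1+\alpha h(x,y)}r.$$
They preserve the uniform distribution, have maximal correlation $\alpha$, and satisfy $W_\alpha W_{\alpha'}=W_{\alpha\alpha'}$. Choose $\alpha$ so that $W_\alpha$ has mutual information $I_0$ under uniform input. Then $I_0\sim(r-1)\alpha^2/2$. Edges carrying $W_\alpha$ or $W_\rho$ are eventually allowed in the class.

Suppose that, given other data, the $n$ samples of a node are independent with laws $(1+g_t)/r$ under $R$ and $(1+g'_t)/r$ under $R'$, where $g_t,g'_t=O(\alpha)$. Put
$$\Delta(R,R')=\frac1{2r}\sum_{t=1}^n\sum_y(g_t(y)-g'_t(y))^2.$$
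A Taylor expansion shows that, under $R$,
$$\log\frac{dR}{dR'}\ \text{ has mean }(1+o(1))\Delta(R,R')\text{ and variance }O(\Delta(R,R')).\tag{12}$$
Write $(1-\lambda)R\oplus\lambda R'$ for the law obtained by mixing $R$ and $R'$ separately in each sample. Its $\Delta$-distances to $R$ and $R'$ are $\lambda^2\Delta(R,R')$ and $(1-\lambda)^2\Delta(R,R')$.

### Two families of forests

Each family has a set of base nodes, whose samples are denoted by $Z$, and $m$ blocks of other nodes. Given $Z$, the blocks are independent. Each block has one of the conditional laws $R_0,\dots,R_N$, and these choices are made freely. Different choices give different edge sets. Unused nodes are isolated, and all nodes are uniform.

*Family I.* The base consists of $\lceil d/2\rceil$ independent nodes. There are $m=\min(k,\lfloor d/2\rfloor)$ blocks, each with $\lfloor\lfloor d/2\rfloor/m\rfloor$ nodes. Under $R_0$ the block has no edges. Each other law joins one node of the block to one base node through $W_\alpha$. Here $mN\ge d^2/12$ and $\Delta(R_a,R_0)\sim nI_0$ for $a\ge1$.

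*Family II.* The base is a star with center $0$ and leaves $1,\dots,N=\lfloor k/2\rfloor$, joined through $W_\rho$. There are $m=k-N$ blocks of one node each. Under $R_a$ this node is joined to base node $a$ through $W_\alpha$. Here $mN\ge k^2/6$.

In Family II, $\Delta(R_a,R_0)$ is $r\alpha^2$ times the number of samples in which $X_a\ne X_0$. Each sample has this property with probability $(1-\rho)(r-1)/r$. Since $\log k=o(n)$, Hoeffding's inequality shows that, with probability $1-o(1)$,
$$\Delta(R_a,R_0)\sim2(1-\rho)nI_0\quad\text{uniformly in }a\ge1.\tag{13}$$

### Proof of Theorem 6(a)

If $\Psi^*=\Psi_0$, use Family I and put $L_*=L$. Otherwise use Family II and put $L_*=L_2$. In both cases $k/2\le m\le k$, $mN\ge\delta e^{L_*}/12$ and $L_*\to\infty$. Also, with probability $1-o(1)$, uniformly in $a\ge1$,
$$\Delta(R_a,R_0)=(1-\gamma+o(1))\big(\sqrt{L_1}+\sqrt{L_*}\big)^2.$$
Condition on such a $Z$, and put $\pi=\gamma/3$. Give each block, independently, the law $R_0$ with probability $\pi$ and otherwise a uniformly chosen alternative.

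A decision $\hat a\in\{0,\dots,N\}$ for one block errs with probability
$$\sum_{a=1}^N\left[\pi R_0(\hat a=a)+\frac{1-\pi}NR_a(\hat a\ne a)\right].$$
Suppose that for each $a\ge1$ there is a law $Q_a$ under which, with probability at least $1-\pi$, both $dQ_a/dR_a\le e^x$ and $dQ_a/dR_0\le e^y$. Splitting this event according to whether $\hat a=a$ bounds the block error below by
$$p=(1-\pi)\min\{\pi Ne^{-y},\ (1-\pi)e^{-x}\}.$$
The posterior is a product over blocks. So every estimator has average error at least $(1-o(1))(1-(1-p)^m)$.

We take $y=(1-\gamma/2)L_*$. Passing to a subsequence, we may assume that $L_1\to\infty$ or that $L_1$ is bounded.

If $L_1\to\infty$, put $\lambda=\sqrt{L_1}/(\sqrt{L_1}+\sqrt{L_*})$ and $Q_a=(1-\lambda)R_a\oplus\lambda R_0$. By (12) and Chebyshev's inequality, we may take $x=(1-\gamma/2)L_1$. Then $mp/\delta\to\infty$. As $\delta\le1-\gamma$, the error $(1-o(1))(1-e^{-mp})$ eventually exceeds $\delta$.

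If $L_1$ is bounded, take $Q_a=R_a$ and $x=0$. The value of $y$ is again justified by (12). Now $Ne^{-y}\to\infty$, so eventually $p=(1-\pi)^2>1-2\gamma/3$. Again the error exceeds $\delta$. ∎

### Proof of Theorem 6(b)

If $\Psi^{\rm CL}=\Psi_0$, the argument with Family I applies. Otherwise $nI_0=2(1-\gamma)L_2/(1-\rho)$. Let $P$ be the member of Family II in which every block has law $R_0$. For every threshold, CLThres errs if $w_{ai}>w_{0i}$ for some base leaf $a$ and block node $i$.

Put $\lambda=(1+\gamma/4)/2$, so that $4\lambda^2(1-\gamma)\le1-\gamma/2$. Let $Q_{ia}$ be the law of the data obtained from $P^n$ by giving node $i$ the conditional law $(1-\lambda)R_0\oplus\lambda R_a$. Under $Q_{ia}$, the pairs $(0,i)$ and $(a,i)$ follow the channels with parameters
$$\alpha(1-\lambda+\lambda\rho)\qquad\text{and}\qquad\alpha(\lambda+(1-\lambda)\rho).$$
The second exceeds the first by $\alpha(1-\rho)\gamma/4$. The types fluctuate by $O_p(n^{-1/2})=o_p(\alpha)$. Hence Lemma 8 gives $Q_{ia}(w_{ai}>w_{0i})\to1$.

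Let $D_{ia}=dQ_{ia}/dP^n$. Let $\bar D_i$ be the likelihood ratio of the samples of nodes $0$ and $i$ alone, which does not depend on $a$. By (13), the values of $\Delta$ for these two ratios are asymptotic to
$$2\lambda^2(1-\rho)nI_0\le(1-\gamma/2)L_2\qquad\text{and}\qquad\lambda^2(1-\rho)^2nI_0\le(1-\gamma/2)L_1,$$
where the second inequality uses $L_2\le2L_1$. By (12), the event
$$F_{ia}=\left\{w_{ai}>w_{0i},\ \ D_{ia}\le e^{(1-\gamma/4)L_2},\ \ \bar D_i\le e^{(1-\gamma/4)L_1}\right\}$$
has $Q_{ia}$-probability tending to one.

Set $Y=(mN)^{-1}\sum_{i,a}D_{ia}\mathbf 1_{F_{ia}}$. Then $\mathbb E_PY\to1$, and $Y>0$ implies an error. Each term in the expansion of $(mN)^2\,\mathbb E_PY^2$ is at most $\mathbb E_{Q_{ia}}[\mathbf 1_{F_{ia}}D_{i'a'}]$. We bound this in three cases.

- If $i'\ne i$, integrating out node $i'$ gives the bound $1$.
- If $i'=i$ and $a'\ne a$, integrating out node $a'$ turns $D_{ia'}$ into $\bar D_i$. This gives the bound $e^{(1-\gamma/4)L_1}$.
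- If $(i',a')=(i,a)$, the bound is $e^{(1-\gamma/4)L_2}$.

Therefore
$$\mathbb E_PY^2\le1+\frac{e^{(1-\gamma/4)L_1}}m+\frac{e^{(1-\gamma/4)L_2}}{mN}=1+o(1/\delta).$$
By the Cauchy–Schwarz inequality,
$$P^n(\mathcal A_n)\ge\frac{(\mathbb E_PY)^2}{\mathbb E_PY^2}\ge\delta\cdot\frac{1-o(1)}{\delta+o(1)}.$$
This eventually exceeds $\delta$, because $\delta\le1-\gamma$. ∎

### Proof of Corollary 7

The upper bounds pass to any subclass. If CLThres outputs the true spanning tree, so does Chow–Liu.

When $k=d-1$, we have $L_2\sim L$, and every member of Family II is a spanning tree. When also $\rho\ge1/2$, the second terms of $\Psi^*$ and $\Psi^{\rm CL}$ are asymptotic to the respective maxima. The two arguments with Family II, applied with $\gamma/2$, give the lower bounds. The threshold $0$ gives the Chow–Liu algorithm. ∎
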